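\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{{\bf e}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Self-generated randomness and long-time diffusion in phase coupled maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations by Boffetta {\it et al.} suggested that $N$ standard maps coupled to the phase of a self-consistent field diffuse as if that phase were random. We prove this for the deterministic system with uniformly distributed initial data, at any stochasticity parameter $K$ and any coupling $\eps>0$ different from $K$. As $N\to\infty$, the rescaled momenta become independent Brownian motions on every diverging time scale bounded by a power of $N$, however large the power. The diffusivity measured in a single run converges to the diffusivity $D$ of the random phase map. We also show that $\eps^2/4\le D\le C\eps^{-2}$ at small coupling, and that both exponents are attained. The saturation time is $O(\eps^{-2})$ uniformly in $K$, and is exactly of this order at the accelerator value $K=6.9115$. In the large $N$ limit this replaces the law $\exp(c/\sqrt{\eps})$ inferred from the simulations.
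\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

Most of the theory of transport in fluids and plasmas treats the driving field as given, and often as random. In self-consistent transport neither assumption is available, because the field is produced by the same particles that it moves. It is then natural to ask whether a deterministic field of this kind can be replaced by a noise, and for how long.

Globally coupled symplectic maps offer a simple setting for this question \cite{diego}. Boffetta, del-Castillo-Negrete, L\'opez, Pucacco and Vulpiani \cite{source} studied $N$ standard maps coupled with strength $\eps$ to a field with one degree of freedom. For coupling through the phase, their main numerical finding was that the particles diffuse as they would under independent random phases. They found a diffusivity close to $\eps^2/4$ at small $K$. They also found that the superdiffusion due to accelerator modes stops at a saturation time, which they fitted by $\exp(c/\sqrt\eps)$. Later studies examined coupling through the amplitude \cite{martinez} and anomalous transport in other arrays of standard maps \cite{moges}. To our knowledge, the equivalence with a random field has not been proved on any time scale.

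The rigorous theory of mean field coupled maps does not cover this problem. For couplings normalized by $1/N$, it gives propagation of chaos with errors that grow exponentially in time \cite{cheng}, or uniformly in time when an external noise is added \cite{tenaglia}. Independent diffusion of particles in a common field has been derived when the field is random by assumption \cite{elskens}. In the model of Ref.~\cite{source} there is no noise, the sum driving the field is not normalized, and the phase has no deterministic limit.

Our aim is to prove the equivalence up to times $N^p$, with $p$ arbitrary, and to determine how the diffusivity and the saturation time scale with the coupling. These times far exceed the number $2N+2$ of initial data. The successive phases therefore cannot be close to independent in total variation over the whole run: their joint law is singular.

Section~\ref{sec:2} recalls what is known for a single map. Section~\ref{sec:3} defines the models and states the results. These are proved in Section~\ref{sec:4} for the random phase map and in Section~\ref{sec:5} for the self-consistent one. Conclusions are drawn in Section~\ref{sec:6}.

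\section{A brief review of diffusion in the standard map}
\label{sec:2}

We write $z=(x,y)$ and denote the standard map by
\begin{equation}
S(x,y)=(x+y+K\sin x,\;y+K\sin x).
\end{equation}
At small $K$, invariant circles prevent diffusion in $y$. At large $K$, the random phase approximation predicts a diffusivity close to $K^2/4$. This prediction fails in the presence of accelerator modes, which are islands in which $y$ grows linearly \cite{LL}. Karney, Rechester and White \cite{KRW} argued, and checked numerically, that under weak diffusive noise these islands give a diffusivity inversely proportional to the noise variance.

We will use the KAM theorem in the form due to Lazutkin and P\"oschel \cite{KAM}. It applies to $S$ when $K$ is small. It also applies in any neighborhood of an elliptic fixed point with no resonance of order at most four and with nonzero first Birkhoff coefficient. In both cases it gives an annulus with $C^1$ coordinates $(I,\varphi)$, and a closed set of values of $I$, of positive measure, whose circles are invariant. The annulus winds around the cylinder in the first case and around the fixed point in the second.

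Less has been proved about deterministic diffusion. Positive metric entropy at large $K$ has recently been announced \cite{entropy}, but this concerns Lyapunov exponents and not the law of $y$. Blumenthal, De Simoi and Zhang \cite{BDZ} proved a central limit theorem as $K\to\infty$, for times $o(K^{1/4})$. Dolgopyat, Fayad and Okunev \cite{DFO} proved one for the periodic repetition of $n$ randomly chosen surface maps, for times up to $e^{cn}$ with some $c>0$. In both works the time is limited to a fixed power of the expansion per step. In our problem that expansion is of order $\sqrt N$, and all its powers will be reached.

\section{Self-consistent and random map models}
\label{sec:3}

\subsection{Phase coupling}

The model of Ref.~\cite{source} is
\begin{equation}
\left\{
\begin{array}{lll}
x_n'&=&x_n+y_n',\\
y_n'&=&y_n+K\sin x_n+\eps\cos(x_n-\theta),\\
\theta'&=&\theta+\Omega J',\\
J'&=&J-\eps\sum_{n=1}^N\cos(x_n-\theta),
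\end{array}\right.
\label{model}
\end{equation}
where a prime denotes the next time step. The parameters $K\ge0$, $\eps>0$ and $\Omega\ne0$ do not depend on $N$. Put $S_\theta(x,y)=S(x,y+\eps\cos(x-\theta))$ and $a=\eps\Omega$. Then (\ref{model}) reads
\begin{equation}
z_n(t+1)=S_{\theta_t}z_n(t),\qquad
\theta_{t+1}-2\theta_t+\theta_{t-1}=-a\sum_{n}\cos(x_n(t)-\theta_t),
\label{second}
\end{equation}
with $\theta_{-1}=\theta_0-\Omega J(0)$.

The initial values of $x_n$, $y_n$, $\theta$ and $\Omega J$ are independent and uniform in $[0,2\pi)$. Modulo $2\pi$, this ensemble is invariant, since the map preserves volume. There is no other source of randomness. The diffusivity measured in one run is
\begin{equation}
D_N(t)=\frac1{2tN}\sum_{n=1}^N\,[y_n(t)-y_n(0)]^2,
\end{equation}
where the displacements are not reduced modulo $2\pi$.

\subsection{Random phase}

In the random phase map, $z(t+1)=S_{\theta_t}z(t)$, where $z(0)$ and all the $\theta_t$ are independent and uniform. We set $D(t)=\E[y(t)-y(0)]^2/(2t)$ and $D=\lim_{t\to\infty}D(t)$. The saturation time $T_s$ is the first time from which $|D(t)/D-1|$ stays below a fixed tolerance in $(0,1)$. With $J_0$ the Bessel function, let
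\begin{equation}
\delta=1-\sup_{l=1,2,\dots}J_0(\eps l)^2>0,\qquad \delta\sim\eps^2/2\quad(\eps\to0).
\end{equation}

Our main result identifies the two models at long times.

\medskip\noindent
{\bf Theorem 1.} {\it Let $K\ne\eps$ and let $p$ be any positive integer. Let $N\to\infty$ and $T=T_N\to\infty$ with $T\le N^p$. Then the following hold for the deterministic system (\ref{model}).
\begin{enumerate}
\item[(a)] For any fixed number of particles, the linearly interpolated processes $[y_n(T\tau)-y_n(0)]/\sqrt T$, $0\le\tau\le1$, converge in law to independent Brownian motions of variance $2D\tau$.
\item[(b)] $\E|D_N(T)-D|\to0$.
\item[(c)] $\max_{1\le t\le N^p}|\E D_N(t)-D(t)|\to0$.
\end{enumerate}}

In particular, the limit does not depend on $\Omega$. By (c), the approach to the diffusive regime is also the same in the two models. It is described by the second result.

\medskip\noindent
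{\bf Theorem 2.} {\it For all $K\ge0$ and $\eps>0$ the limit $D$ exists, and
\begin{equation}
\frac{\eps^2}4\le D\le\frac{\eps^2}4+\frac{K^2}{\delta},
\qquad
\left|\sqrt{\frac{D(t)}D}-1\right|\le\sqrt{\frac8{\delta t}} .
\label{bounds}
\end{equation}
Thus $T_s=O(\eps^{-2})$ as $\eps\to0$, uniformly in $K$. In the same limit, with $K$ fixed:
\begin{enumerate}
\item[(a)] If $K$ is small enough, then $D\asymp\eps^2$.
\item[(b)] Let $K^2=4\pi^2j^2+\kappa^2$, with $j$ a positive integer, $0<\kappa<4$, $\kappa\ne2,3$, and
\begin{equation}
4\pi^2j^2(2\kappa-5)+\kappa^2(\kappa-3)\ne0 .
\label{twist}
\end{equation}
Then $D\asymp\eps^{-2}$ and $T_s\asymp\eps^{-2}$. This includes $K=6.9115$.
\end{enumerate}}

Here $\asymp$ means that the ratio stays between two positive constants. Below, $\langle\cdot\rangle$ is the uniform average over $z$ on the torus, and the norm of a function is the corresponding $L^2$ norm.

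\section{Diffusion in random phase maps}
\label{sec:4}

We first separate a martingale from the displacement, following Gordin \cite{gordin}. Its variance is then bounded with test functions, as is done for the eddy diffusivity of incompressible flows \cite{variational}.

\subsection{A formula for the diffusivity}

Let $U\phi=\phi\circ S$. Let $A$ be the average over the shifts $y\to y+\eps\cos\varphi$, with $\varphi$ uniform. Then $U$ is unitary, $A$ multiplies $e^{i(kx+ly)}$ by $J_0(\eps l)$, and the transition operator is $P=AU$.

Write $U=U_1U_2$, where $U_1$ is composition with the kick $y\to y+K\sin x$ and $U_2$ is composition with the drift $x\to x+y$. Since $A$ commutes with $U_1$, we have $P^2=U_1(AU_2A)U$. Moreover,
\begin{equation}
AU_2A\,e^{i(kx+ly)}=J_0(\eps l)\,J_0(\eps(k+l))\,e^{i(kx+(k+l)y)} .
\end{equation}
For $(k,l)\ne0$, the modulus of the factor is at most $\sqrt{1-\delta}$, and also at most $C(|k|+|l|)^{-1/2}$. Thus $P^2$ is a strict contraction on functions of zero mean, and it gains half a derivative in every Sobolev space. With $v=K\sin x$, the series $h=\sum_{t\ge0}P^tv$ converges. Its sum is smooth, because $h=v+Pv+P^2h$.

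Define
\begin{equation}
\psi(z,\theta)=K\sin x+\eps\cos(x-\theta)+h(S_\theta z)-h(z).
\end{equation}
This function has zero average over $\theta$ at fixed $z$, since $h=v+Ph$. It also has zero average over $z$ at fixed $\theta$. For {\em any} sequence of phases, random or self-consistent,
\begin{equation}
y(t)-y(0)=\sum_{j<t}\psi(z(j),\theta_j)+h(z(0))-h(z(t)).
\label{decomp}
\end{equation}
For random phases the terms of the sum are orthogonal. Hence $D$ exists and $2D=\E\psi^2$.

Now put $q=v+Uh$, so that $h=Aq$ and
\begin{equation}
q=v+UAq .
\label{cell}
\end{equation}
With $\varphi=x-\theta$, which is uniform and independent of $z$,
\[
\psi=\eps\cos\varphi+[\,q(x,y+\eps\cos\varphi)-Aq(x,y)\,].
\]
The bracket has zero integral over $y$ for every $\varphi$, so the two terms are orthogonal. Therefore
\begin{equation}
D=\frac{\eps^2}4+\frac{\cE}2,\qquad \cE=\|q\|^2-\|Aq\|^2\ge0 .
\label{Dformula}
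\end{equation}

\subsection{General bounds and saturation time}

Let $\Pi$ be the average over $y$. On functions of zero mean $\Pi U\Pi=0$, because $x+y+K\sin x$ is uniform when $y$ is. Taking adjoints, $\Pi U^{-1}\Pi=0$ there as well. Since $\Pi v=v$, Eq.~(\ref{cell}) gives
\[
\Pi q=\Pi Aq=\Pi U^{-1}(q-v)=\Pi U^{-1}(1-\Pi)q .
\]
It follows that
\begin{equation}
\|\Pi q\|^2\le\|(1-\Pi)q\|^2\le\cE/\delta,\qquad
\|h\|^2\le\|q\|^2\le4D/\delta .
\label{hbound}
\end{equation}

Equation (\ref{cell}) also gives $\|q-v\|=\|Aq\|$. Thus
\[
\cE=2\langle qv\rangle-\|v\|^2\le2\|v\|\sqrt{\cE/\delta},
\]
and so $\cE\le2K^2/\delta$. With (\ref{Dformula}), this proves the first part of (\ref{bounds}). By (\ref{decomp}), $|\sqrt{2tD(t)}-\sqrt{2tD}|\le2\|h\|$, and (\ref{hbound}) gives the second part.

\subsection{Barriers and accelerator modes}

For real $u$ one has $0\le1-J_0(u)\le u^2/4$. Since $J_0\ge-1/2$, one also has $1-J_0\le2(1-J_0^2)$. For any Lipschitz function $g$ on the torus, the Cauchy--Schwarz inequality then yields
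\begin{equation}
\langle g\,(1-A)q\rangle^2\le\tfrac12\,\eps^2\,\|\partial_yg\|^2\,\cE .
\label{test}
\end{equation}
We build $g$, independently of $\eps$, from the invariant circles of Section~\ref{sec:2}.

For small $K$, take the circles around the cylinder and all their $2\pi$ translates. Weight them by $dI$, normalized to mass $2\pi$ per period. The signed mass of the circles between a reference point and $z$ is Lipschitz and invariant, and has the form $y+g(z)$ with $g$ periodic. Invariance means $v=g-Ug$, so (\ref{cell}) becomes $q-g=U(Aq-g)$. Taking norms gives $\cE=2\langle g(1-A)q\rangle$. By (\ref{test}), $\cE\le2\eps^2\|\partial_yg\|^2$, which proves (a).

In case (b), the torus map has a fixed point $(x_*,0)$ with $K\sin x_*=2\pi j$ and $K\cos x_*=-\kappa$. The deviation $u=x-x_*$ obeys
\[
u_{t+1}-2u_t+u_{t-1}=-\kappa u_t-\pi j\,u_t^2+\kappa u_t^3/6+\dots
\]
The linear frequency is given by $2-2\cos\omega=\kappa$, so $\kappa\ne2,3$ excludes the resonances of orders four and three. Insert $u_t=r\cos\omega t+r^2(b_0+b_2\cos2\omega t)+\dots$ The second order gives $b_0=-\pi j/(2\kappa)$ and $b_2=-\pi j/[2\kappa(\kappa-3)]$. The third order gives
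\[
2\cos\omega-2+\kappa=r^2\,\frac{4\pi^2j^2(2\kappa-5)+\kappa^2(\kappa-3)}{8\kappa(\kappa-3)}+\dots
\]
Thus (\ref{twist}) says that the first Birkhoff coefficient is nonzero. For $K=6.9115$ we have $j=1$ and $2.87<\kappa<2.89$, and the left side of (\ref{twist}) exceeds $27$.

Let $g(z)$ be the mass of the invariant circles that enclose $z$, in a neighborhood of the fixed point where $v>0$. Then $g$ is Lipschitz, $Ug=g$, and $\langle gv\rangle>0$. By (\ref{cell}), $\langle gv\rangle=\langle g(1-A)q\rangle$, and (\ref{test}) gives
\begin{equation}
D\ge\frac{\langle gv\rangle^2}{\eps^2\|\partial_yg\|^2}.
\end{equation}
Together with (\ref{bounds}), this proves the scaling predicted in Ref.~\cite{KRW}. Finally, $D(t)\le(K+\eps)^2t/2$, so $D(t)$ needs a time at least of order $\eps^{-2}$ to reach a fixed fraction of $D$. This completes the proof of Theorem~2.

\subsection{Two particles in the same field}
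\label{sec:two}

We will need the fact that two particles driven by the same random phases form an ergodic chain. Since the maps preserve volume, an invariant function $\phi(z_1,z_2)\in L^2$ is invariant under $S_\theta\times S_\theta$ for almost every $\theta$, and hence for every $\theta$ by continuity.

The maps $S_\theta^{-1}S_{\tilde\theta}$ generate all the shears $y\to y+\re(ce^{ix})$ with $c\in\mathbb C$. The Fourier coefficient of $\phi$ with index $(l_1,l_2)$ in $(y_1,y_2)$ is therefore supported where $l_1e^{ix_1}+l_2e^{ix_2}=0$. This is a null set unless $l_1=l_2=0$. So $\phi$ depends only on $(x_1,x_2)$, and invariance under $S_\theta\times S_\theta$ forces it to be constant.

\section{Diffusion in self-consistent maps}
\label{sec:5}

The proof of Theorem~1 compares two copies of the system that differ only in the initial phase. We show that they separate by a factor of about $\sqrt N$ per step, and that their phases are then independent up to an error smaller than any power of $N$. This involves only a bounded number of steps. We then use it to show that the kicks are almost uncorrelated with a polynomially long past.

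From now on $K\ne\eps$ and $N$ is large. The positive constants $c$ and $C$ may depend on $K,\eps,\Omega$ and on fixed integers such as $p$ and $s$, but not on $N$.

\subsection{Linear independence of the forces}
\label{sec:forces}

Prescribe two sequences of phases, $\theta=(\theta_0,\dots,\theta_s)$ and $\tilde\theta$. Let $x_j$ and $\tilde x_j$ be the positions reached under them from the same point $z=(x_0,y_0)$. Then
\begin{equation}
x_j=x_0+jy_0+\sum_{k<j}(j-k)\re(c_ke^{ix_k}),\qquad c_k=\eps e^{-i\theta_k}-iK .
\label{xj}
\end{equation}
The hypothesis $K\ne\eps$ serves only to ensure that $c_k\ne0$.

The forces $f_j=\cos(x_j-\theta_j)$ and $\tilde f_j=\cos(\tilde x_j-\tilde\theta_j)$ are periodic in $z$ and extend to entire functions. They have zero mean, by preservation of area. For real coefficients $\alpha_j,\tilde\alpha_j$, put
\[
G=\sum_{j\le s}(\alpha_jf_j+\tilde\alpha_j\tilde f_j),\qquad
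\Delta_s^2=\sum_{j\le s}\sin^2(\theta_j-\tilde\theta_j).
\]
We claim that, uniformly in the phases and the coefficients,
\begin{align}
\|G\|^2&\ge c\,\Delta_s^2\,(\alpha_s^2+\tilde\alpha_s^2),\label{indep}\\
|\langle e^{iG}\rangle|&\le(1+\|G\|^2)^{-c}.\label{char}
\end{align}

Two classical results are used. Borel's lemma states that exponentials of entire functions with nonconstant pairwise differences are linearly independent \cite{lang}. It extends to several variables by restriction to a generic line. The curve selection lemma concerns a set defined by finitely many real analytic equations and inequalities. It states that any accumulation point of the set is the origin $\tau=0$ of an analytic arc that lies in the set for $\tau>0$ \cite{loj}.

Let $\cC_s$ be the complex span of the functions $e^{iu}$, where $u$ is an integer combination of the $x_j,\tilde x_j$ with $j<s$. For $s=0$ it consists of the constants. By induction from (\ref{xj}), the algebra $\cC_s$ contains $f_j,\tilde f_j$ for $j<s$ and all their derivatives with respect to the phases. It also contains the phase derivatives of $x_s$. We need four facts.

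(i) {\em Neither $x_s$ nor $\tilde x_s$ is a real linear combination of $1$ and the $x_j,\tilde x_j$ with $j<s$.} This is clear for $s=0$. For $s\ge1$, such a relation for $x_s$ would express $\re(c_{s-1}e^{ix_{s-1}})$ through earlier kicks, a constant and a linear function of $z$. The linear function vanishes, since all other terms are bounded on $\mathbb R^2$. The exponent $x_{s-1}$ has linear part $x_0+(s-1)y_0$, which no other exponent in the relation has. Borel's lemma gives $c_{s-1}=0$, a contradiction. The same applies to $\tilde x_s$.

(ii) {\em If $B\in\cC_s$ and $\re(Be^{ix_s})\in\cC_s$, then $B=0$.} Indeed, by (i), no exponent in $Be^{ix_s}$ differs by a constant from an exponent in $\bar Be^{-ix_s}$ or in $\cC_s$.

(iii) {\em If $\mu f_s+\tilde\mu\tilde f_s\in\cC_s$ with $(\mu,\tilde\mu)\ne0$ real, then this combination vanishes, $\theta_j=\tilde\theta_j$ modulo $2\pi$ for $j<s$, and $\theta_s=\tilde\theta_s$ modulo $\pi$.} By (i) and a comparison of linear parts, Borel's lemma gives
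\[
\mu e^{i(x_s-\theta_s)}+\tilde\mu e^{i(\tilde x_s-\tilde\theta_s)}=0 .
\]
Hence $x_s-\tilde x_s$ is constant. Write this difference by means of (\ref{xj}) and group the exponents by linear part. This gives $c_ke^{ix_k}=\tilde c_ke^{i\tilde x_k}$ for $k<s$. Starting from $x_0=\tilde x_0$, we get successively $c_k=\tilde c_k$ and $x_{k+1}=\tilde x_{k+1}$. The displayed identity then gives the assertion on $\theta_s$.

(iv) {\em Let $\partial_u$ be the derivative in $\theta$ along $u\in\mathbb R^{s+1}$. If $\mu f_s+\partial_uf_s\in\cC_s$ with $\mu$ real, then $\mu=0$ and $u=0$.} Put $\xi_j=\partial_ux_j\in\cC_j$. The function in question is $\re\{e^{i(x_s-\theta_s)}[\mu+i(\xi_s-u_s)]\}$, so (ii) gives $\mu=0$ and $\xi_s\equiv u_s$. Next,
\[
\xi_{j+1}-2\xi_j+\xi_{j-1}=\re\,[\,ie^{ix_j}(c_j\xi_j-\eps e^{-i\theta_j}u_j)\,],\qquad\xi_{-1}=\xi_0=0 .
\]
If $\xi_{j+1}$ is constant, the left side lies in $\cC_j$. Then (ii) gives $c_j\xi_j=\eps e^{-i\theta_j}u_j$, so $\xi_j$ is constant too. Descending from $j=s-1$, all the right sides vanish. Hence all the $\xi_j$ vanish, and so do all the $u_j$.

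To prove (\ref{indep}), normalize the coefficient vector to unit length, so that all parameters range over a compact set. If (\ref{indep}) fails, the set where $\|G\|^2<\varrho\,\Delta_s^2(\alpha_s^2+\tilde\alpha_s^2)$ accumulates at $\varrho=0$. Select an arc in it with $\varrho(0)=0$. Along the arc write $(\alpha_s,\tilde\alpha_s)=\tau^l(\mu,\tilde\mu)$, with $(\mu,\tilde\mu)\neq0$ at $\tau=0$, and $\Delta_s\asymp\tau^d$.

Since $\|G\|=o(\tau^{l+d})$, the Taylor coefficients of $G$ vanish through order $l+d$. It follows that the coefficients of
\[
\mu f_s+\tilde\mu\tilde f_s=(\mu+\tilde\mu)f_s+\tilde\mu(\tilde f_s-f_s)
\]
through order $d$ belong to the space $\cC_s$ formed at $\tau=0$.

Apply (iii) at order zero. Shift the phases by multiples of $2\pi$ and, if needed, replace $(\tilde\theta_s,\tilde\mu)$ by $(\tilde\theta_s+\pi,-\tilde\mu)$. We then have $\tilde\theta=\theta$ and $\tilde\mu=-\mu\ne0$ at $\tau=0$, and $\tilde\theta-\theta$ vanishes to order exactly $d$. Take the smaller of $d$ and the order of vanishing of $\mu+\tilde\mu$. The coefficient of that order is $\mu_*f_s+\partial_uf_s$ with $(\mu_*,u)\ne0$, which contradicts (iv).

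To prove (\ref{char}), we first obtain a uniform Bernstein inequality of the kind studied in Ref.~\cite{FN}. Let $\|G\|_*$ be the $L^2$ norm on the complex neighborhood $|{\rm Im}\,x_0|,|{\rm Im}\,y_0|\le1$ of the torus. Along an analytic arc on which $G\not\equiv0$, the first nonzero Taylor coefficient of $G$ is an entire function, and so is nonzero in both norms. The ratio $\|G\|/\|G\|_*$ thus has a positive limit. Curve selection, applied to the set $\|G\|^2<\varrho\|G\|_*^2$, gives $\|G\|_*\le C\|G\|$.

The functions $G/\|G\|$ therefore lie in a family that is compact in every $C^k$. Its members $g$ are analytic, with zero mean and unit norm. At each point some derivative of $g$, of order $k\ge1$, is nonzero. Near such a point, van der Corput's lemma bounds the smoothly localized integral of $e^{i\sigma g}$ by $C\sigma^{-1/k}$, uniformly in a $C^{k+1}$ neighborhood of $g$ \cite{stein}. By compactness, $|\langle e^{i\sigma g}\rangle|\le C\sigma^{-c}$ over the whole family. For small $\sigma$, Taylor's formula gives the bound $1-\sigma^2/4$. For intermediate $\sigma$, compactness gives a bound smaller than one. These three bounds yield (\ref{char}).

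\subsection{Randomization of the phase}
\label{sec:random}

Now let $\theta_j$ and $\tilde\theta_j$ be the self-consistent phases of two copies of (\ref{second}), regarded as real numbers. The copies have the same $z_n(0)$ and the same $\theta_{-1}$, while $\tilde\theta_0=\theta_0+\eta$. We assume $N^{-C}\le|\eta|\le1$, with $C$ arbitrary but fixed.

Let $\cG_s$ be generated by $z_1(0)$, $z_2(0)$ and the phases of both copies up to time $s$. With $\Lambda=\sqrt N/\log N$ and ${\bf k}=(k,\tilde k)\in\mathbb Z^2$, define
\[
R_s=\sum_{|{\bf k}|\Delta_s\ge1/\Lambda}
\left|\E\big[e^{i(k\theta_{s+1}+\tilde k\tilde\theta_{s+1})}\,\big|\,\cG_s\big]\right| .
\]
We claim that, for each fixed $s$,
\begin{equation}
\E R_s\le Ce^{-c\log^2N}.
\label{R}
\end{equation}

The proof imposes the field equation by a Fourier integral, as in the response field formalism of statistical dynamics \cite{MSR}. Fix $z_1(0),z_2(0),\theta_{-1},\theta_0$. For a trial path $\vartheta=(\theta_j,\tilde\theta_j)_{1\le j\le s}\in\mathbb R^{2s}$, form the residuals
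\[
\Gamma_j=\theta_{j+1}-2\theta_j+\theta_{j-1}+a\sum_nf_j(z_n(0)),\qquad 0\le j<s,
\]
and likewise $\tilde\Gamma_j$. By causality, the map from $\vartheta$ to the residuals is a triangular bijection with unit Jacobian. Its zero is the true path.

A bounded continuous function of the true path is therefore the limit of its integrals over $\vartheta$ against narrow normalized Gaussians in the residuals. Apply this to $\Psi(\vartheta)e^{i(k\theta_{s+1}+\tilde k\tilde\theta_{s+1})}$, where $\Psi$ is continuous with compact support and the last phases are given by (\ref{second}). Write the Gaussian as a Fourier integral, with variables $\alpha=(\alpha_j,\tilde\alpha_j)_{j<s}$. At fixed $\vartheta$, the average over the other $N-2$ particles factorizes. Thus
\begin{equation}
\left|\E\,\Psi\,e^{i(k\theta_{s+1}+\tilde k\tilde\theta_{s+1})}\right|
\le\int d\vartheta\,|\Psi(\vartheta)|\int\frac{d\alpha}{(2\pi)^{2s}}\,
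|\langle e^{-iaG}\rangle|^{N-2},
\label{fourier}
\end{equation}
where $G$ has top coefficients $(\alpha_s,\tilde\alpha_s)={\bf k}$.

Split $G=G_\parallel+G_\perp$ orthogonally, with $G_\parallel$ in the span of the forces of index $j<s$. By (\ref{indep}), $\|G_\perp\|^2\ge c\Delta_s^2|{\bf k}|^2$. The same inequality at each $j<s$, together with $\Delta_j\ge|\sin\eta|$, shows that the Gram determinant of those forces is at least $c|\eta|^{4s}$. Now use (\ref{char}) and the inequality $(1+u+u')^2\ge(1+u)(1+u')$ for $u,u'\ge0$, and integrate in orthonormal coordinates for $G_\parallel$. The inner integral in (\ref{fourier}) is at most
\[
C|\eta|^{-2s}(1+c\Delta_s^2|{\bf k}|^2)^{-cN}.
\]

Since $\Psi$ is arbitrary, this expression bounds the density of the true path multiplied by the modulus of the conditional expectation in $R_s$. Its sum over $|{\bf k}|\Delta_s\ge1/\Lambda$ is at most $C|\eta|^{-2s-2}e^{-c\log^2N}$. The true path lies in a cube of side $CN$, and integrating over this cube proves (\ref{R}).

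When $\Delta_s\ge1/\Lambda$, the sum $R_s$ contains every ${\bf k}\ne0$. The conditional density of $(\theta_{s+1},\tilde\theta_{s+1})$ modulo $2\pi$, relative to the uniform law, is then within $R_s$ of one. Taking $\eta=1$ gives the equivalence with a random field at fixed times:
\begin{equation}
\text{for fixed $r$, }(z_1(0),z_2(0),\theta_0,\dots,\theta_r)\text{ becomes uniform modulo $2\pi$, in total variation.}
\label{finite}
\end{equation}

\subsection{Separation of nearby orbits}
\label{sec:sep}

It is convenient to describe the state by $X_t=(\theta_t,\theta_{t-1},z_1(t-1),\dots,z_N(t-1))$, modulo $2\pi$. We write $X_{t+1}=F(X_t)$ and measure tangent vectors with the Euclidean norm
\begin{equation}
\|\dot X\|^2=\dot\theta_t^2+N^{1/2}\,\dot\theta_{t-1}^2+\sum_n|\dot z_n(t-1)|^2 .
\end{equation}
Let $\be$ be the unit vector along the first coordinate. The two copies considered above start at $X$ and $X+\eta\be$.

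Since $|\dot z_n(t)|\le C(|\dot z_n(t-1)|+|\dot\theta_{t-1}|)$, the differential $dF$ with its first row removed has norm at most $CN^{1/4}$. This bounds the second singular value of $dF$. With $\sigma_n(t)=\sin(x_n(t)-\theta_t)$, the first row is
\[
\dot\theta_{t+1}=\Big[2-a\sum_n\sigma_n(t)\Big]\dot\theta_t
+\Big[a\eps\sum_n\sigma_n(t)\sigma_n(t-1)-1\Big]\dot\theta_{t-1}
+\sum_nO(|\dot z_n(t-1)|).
\]
In the invariant ensemble, the pairs $(x_n(t),x_n(t-1))$ are independent and uniform given the two phases. Hoeffding's inequality applied to the two sums in brackets gives
\begin{equation}
\|dF\|\le C\sqrt N\log N
\label{upper}
\end{equation}
outside a set of probability $Ce^{-c\log^2N}$. Everywhere, the first two derivatives of $F$ are bounded by $CN$. Hence $\|dF^r\|\le N^{2r}$ and $\|d^2F^r\|\le N^{3r}$.

We write $\psi(X_t)$ for $\psi(z_1(t),\theta_t)$. This function is bounded and Lipschitz, uniformly in $N$. For fixed integers $Q\ge1$ and $r\ge4Q$ we claim that
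\begin{gather}
\Prob\big(\|dF^r\be\|<N^{r/2-2Q-1}\big)\le CN^{-Q},\label{growth}\\
\big|\E\,\psi(F^rX)\,\psi(F^r(X+\eta\be))\big|\le CN^{-Q}
\quad\text{for }N^{-r/2+2Q+2}\le|\eta|\le1 .\label{pair}
\end{gather}

Put $d_s=|\sin(\theta_s-\tilde\theta_s)|$ and $Y_s=d_{s+1}/\min(1,\Lambda\Delta_s)$. At most $1+2/(\Lambda\Delta_s)$ frequencies of the form $(k,-k)$ are missing from $R_s$. When $R_s\le1$, the conditional density of $\theta_{s+1}-\tilde\theta_{s+1}$ relative to the uniform law is therefore at most $4/\min(1,\Lambda\Delta_s)$. On this event, $\Prob(Y_s\le u\,|\,\cG_s)\le4u$, and so $\E[Y_s^{-1/2}|\cG_s]\le4$.

Successive conditioning, Markov's inequality and (\ref{R}) give $\prod_{s<r}Y_s\ge N^{-2Q}$ with probability at least $1-CN^{-Q}$. Since $\Delta_s\ge d_s$ and $\Delta_s$ is nondecreasing, on this event
\begin{equation}
\text{either}\quad\Delta_{r-1}\ge1/\Lambda\quad\text{or}\quad
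d_r\ge\tfrac12\Lambda^rN^{-2Q}|\eta| .
\label{alt}
\end{equation}

For $\eta=N^{-4r}$ the first alternative is impossible. Also $d_r\le\eta\|dF^r\be\|+N^{3r}\eta^2$, and (\ref{growth}) follows.

For $\eta$ as in (\ref{pair}), use (\ref{alt}) with $r-1$ in place of $r$. The second alternative would give $d_{r-1}>1$, so $\Delta_{r-1}\ge\Delta_{r-2}\ge1/\Lambda$. Given $\cG_{r-1}$, the pair $(\theta_r,\tilde\theta_r)$ is then uniform up to $R_{r-1}$, while $z_1(r)$ and $\tilde z_1(r)$ are known. Since $\psi$ has zero average over the phase, this proves (\ref{pair}).

\subsection{Loss of memory}
\label{sec:memory}

We now prove the central estimate. {\em For every integer $p\ge1$ there is an integer $m$, independent of $N$, such that
\begin{equation}
\big|\E\,[\,\Phi(X_0,\dots,X_t)\,\psi(X_{t+m})\,]\big|\le CN^{-p}\qquad(0\le t\le N^p)
\label{memory}
\end{equation}
whenever $|\Phi|\le1$ and $\Phi$ is $1$-Lipschitz for the maximum of the distances between its arguments.}

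We integrate along short expanding curves, on which $\Phi$ is nearly constant. This is the idea of standard pairs \cite{CD,BDZ}. Expansion is passed from one block of steps to the next as in the avalanche principle \cite{GS}. Each curve is then replaced by one issued a bounded time earlier. The same scheme of overlapping blocks and replacement appears in Ref.~\cite{DFO} for surface maps, where it rests on independently chosen maps. Here its inputs are (\ref{growth}) and (\ref{pair}).

Set
\[
Q=5p,\quad b=100(2Q+1),\quad L=N^b,\quad\ell=L^{-6},\quad m=13b,\quad w=mb,\quad\nu=N^p .
\]
By stationarity we can move the time origin backwards and assume that $t=\nu b$. For the orbit of $X=X_0$, let $M_j=dF^b(X_{jb})$ be the differential over block $j$. Call $X$ {\em regular} if the following conditions hold.
\begin{enumerate}
\item[(R1)] The bound (\ref{upper}) holds at all times up to $t+2b$.
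\item[(R2)] $\|M_{j+1}M_j\be\|\ge L^{0.99}$ for $0\le j\le\nu$.
\item[(R3)] The mean of $\sigma\mapsto\psi(F^{w+m}(X_{t-w}+\sigma\be))$ has modulus at most $CN^{-p}$ over every subinterval of $[-1,1]$ that contains $0$ and has length at least $\eta_0=\ell N^{-w/2-1}$.
\end{enumerate}

{\em Most points are regular.} By stationarity, (\ref{upper}) and (\ref{growth}), the first two conditions fail with probability at most $CN^{p-Q}$. For the third, let $\bar\psi(\eta)$ be the mean between $0$ and $\eta$, and let $\eta_1=N^{-p}\eta_0\le|\eta|\le1$. Write $\E\bar\psi(\eta)^2$ as a double integral. Apply (\ref{pair}) with $r=w+m$, using the translation invariance of the ensemble. The excluded strip near the diagonal has relative area at most
\[
2N^{-(w+m)/2+2Q+2}/\eta_1=2N^{-b/2+2Q+p+3}\le N^{-Q}.
\]
Hence $\E\bar\psi(\eta)^2\le CN^{-Q}$.

Take a geometric grid of ratio $1+N^{-p}$ in $\eta_1\le|\eta|\le1$. It has at most $CN^p\log N$ points. By Chebyshev's inequality, $|\bar\psi|\le N^{-p}$ on the whole grid, except with probability $CN^{3p-Q}\log N$. Between grid points $\bar\psi$ changes by $O(N^{-p})$. For $|\eta|<\eta_1$, the integral from $0$ to $\eta$ is $O(N^{-p}\eta_0)$. These bounds imply (R3). Altogether, irregular points have probability $O(N^{-p})$.

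{\em Alignment.} Fix a regular point. By (R1) and the bound on the second singular value,
\[
\|M_j\|\le L^{0.51},\qquad\|M_j\wedge M_j\|\le L^{0.76},
\]
where the second norm is the largest expansion of areas. Put $\be_{j+1}=M_j\be/\|M_j\be\|$. By (R2), both $\|M_j\be\|$ and $\|M_{j+1}\be_{j+1}\|$ are at least $L^{0.48}$.

Consider vectors $u_{j+1}=\hat M_ju_j$, where $\|\hat M_j-M_j\|\le1$. Suppose that $\|u_{j+1}\|\ge L^{0.4}\|u_j\|>0$. We have $\|u_{j+1}\wedge M_j\be\|\le(L^{0.76}+L^{0.51})\|u_j\|$, and therefore
\begin{equation}
\sin\angle(u_{j+1},\be_{j+1})\le L^{-0.1},\qquad
\frac{\|u_{j+2}\|}{\|u_{j+1}\|}\ge\tfrac12L^{0.48}-L^{0.41}-1\ge L^{0.45}.
\label{align}
\end{equation}
By induction, expansion by $L^{0.4}$ in one block implies (\ref{align}) from that block on.

{\em Short curves.} Consider a segment $X_{kb}+\sigma\be$, where $k<\nu$ and $\sigma$ ranges over an interval containing $0$. Suppose that its image at time $t$ has length at most $6\ell$. We claim that
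\begin{equation}
\text{its image at time $jb$ has length at most }6\ell L^{-0.45(\nu-j)},\qquad k\le j\le\nu .
\label{short}
\end{equation}

Within distance $6\ell$ of $X_{jb}$, the differential of $F^b$ differs from $M_j$ by at most $6L^{-3}$. As long as the images before time $t$ have length at most $6\ell$, (\ref{align}) applies to all tangent vectors, because the first block stretches $\be$ by at least $L^{0.48}-1$. This gives (\ref{short}), which is strictly stronger than the assumption just made. Growing the segment continuously from $\sigma=0$ proves the claim.

Let $\phi_j$ be the sine of the angle between the tangent vectors at $\sigma$ and at $0$, at time $jb$. Then $\phi_k=0$, and the bound on areas gives
\[
\phi_{j+1}\le L^{-0.9}\,(L^{0.76}\phi_j+6L^{-3}L^{0.51}).
\]
So $\phi_j\le L^{-3}$ throughout. The stretching factors of the two vectors in each block thus have ratio $1+O(L^{-2})$. There are at most $\nu\le L$ blocks. Consequently, the velocity of the image curve at time $t$ is constant up to a relative error $O(1/L)$, and it is nearly parallel to $\be_\nu$.

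{\em Replacement.} Let $\gamma_1(\sigma)=F^t(X+\sigma\be)$, for $\sigma$ in an interval $I\ni0$, have length between $\ell$ and $2\ell$. Let $\gamma_2(\hat\sigma)=F^w(X_{t-w}+\hat\sigma\be)$ extend for a length $3\ell$ on each side of $X_t$. The preceding estimates apply to both curves. We can therefore define $\hat\sigma(\sigma)$ by
\[
\gamma_1(\sigma)-\gamma_2(\hat\sigma)\perp\be_\nu ,
\]
and $d\hat\sigma/d\sigma$ is constant up to a relative error $O(1/L)$. The interval $\hat\sigma(I)$ contains $0$ and lies in $[-1,1]$. By (R1), its length is at least $\ell/(4\|dF^w(X_{t-w})\|)\ge\eta_0$.

Let $u_j$ be the difference between the two matched orbits at time $jb$, for $\nu-m\le j\le\nu$. By the mean value formula, $u_{j+1}=\hat M_ju_j$ with $\|\hat M_j-M_j\|\le1$. If some block stretched a nonzero $u_j$ by $L^{0.4}$, then (\ref{align}) would contradict $u_\nu\perp\be_\nu$. Hence, by (\ref{short}),
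\[
\|u_\nu\|\le L^{0.4m}\cdot12\,\ell L^{-0.45m}\le N^{-5m}.
\]
After $m$ more steps the two orbits are still within $N^{-3m}$ of each other. Changing variables and using (R3), we find that the mean of $\psi(F^{t+m}(X+\sigma\be))$ over $I$ is $O(N^{-p})$.

By (\ref{short}), the image of this segment has length at most $6\ell N^{2b}=6L^{-4}$ at all times up to $t$. So $\Phi$ varies by at most this amount on it, and the mean of $\Phi\,\psi(X_{t+m})$ over the segment is also $O(N^{-p})$.

{\em Integration.} Fix all coordinates of $X_0$ except the first. The image of the resulting circle under $F^t$ is a noncontractible closed curve, and so has length at least $2\pi$. Cut the circle into arcs whose images have length between $\ell$ and $2\ell$. If an arc contains a regular point, the mean over it is $O(N^{-p})$. The remaining arcs consist entirely of irregular points. Integrating over the other coordinates proves (\ref{memory}).

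\subsection{Brownian limit}

Let $\lambda=(\lambda_1,\lambda_2)$ be a real step function on $[0,1]$, and put
\[
\zeta_t=\sum_{n=1,2}\lambda_n(t/T)\,\psi(z_n(t),\theta_t),\qquad Z_t=\sum_{0\le j<t}\zeta_j .
\]
Choose $m$ for (\ref{memory}) with $4p$ in place of $p$. By symmetry the estimate holds for either particle. Let $\Phi$ be any of $Z_{t-m}$, $Z_{t-m}^3$ and $e^{iZ_{t-m}/\sqrt T}$. Its supremum and its Lipschitz constant are at most $CT^3$, so
\begin{equation}
\E[\Phi\,\zeta_t]=O(1/T),\qquad0\le t<T .
\label{almost}
\end{equation}
For $t<m$, $\Phi$ is constant and the expectation is zero.

We have $Z_{t+1}^2-Z_t^2=2Z_{t-m}\zeta_t+O(1)$ and $Z_{t+1}^4-Z_t^4=4Z_{t-m}^3\zeta_t+O(1+Z_t^2)$. Thus (\ref{almost}) gives
\begin{equation}
\E Z_t^2\le Ct,\qquad\E Z_t^4\le Ct^2 .
\label{moments}
\end{equation}
By (\ref{decomp}), stationarity and Kolmogorov's criterion, the processes in Theorem~1(a) are tight.

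To identify the limit, let $\chi_t=\E e^{iZ_t/\sqrt T}$. Taylor's formula and (\ref{almost}) give
\begin{equation}
\chi_{t+1}-\chi_t=-\frac1{2T}\,\E\big[e^{iZ_{t-m}/\sqrt T}\,W_t\big]+O(T^{-3/2}),\qquad
W_t=\zeta_t^2+2\zeta_t(Z_t-Z_{t-m}).
\label{step}
\end{equation}
For random phases and constant $\lambda$, the mean of $W_t$ is $2D|\lambda|^2$. Indeed, products at different times have zero mean because $\psi$ averages to zero over $\theta$. Equal-time products for different particles have zero mean because $\psi$ averages to zero over $z$.

Sum (\ref{step}) over time intervals of a fixed length $H$. Within each interval the exponential varies by $o(1)$. Discard the boundedly many intervals near the endpoints or the jumps of $\lambda$. On each remaining interval, stationarity and (\ref{finite}) show that
\[
\E\,\Big|H^{-1}\sum W_t-2D|\lambda|^2\Big|
\]
converges, as $N\to\infty$, to its value for random phases. The convergence is uniform over the intervals, since $\lambda$ takes finitely many values. By Section~\ref{sec:two} and the ergodic theorem, the limiting value tends to zero as $H\to\infty$. Letting first $N$ and then $H$ diverge, we obtain
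\[
\chi_t=1-\frac DT\sum_{j<t}|\lambda(j/T)|^2\chi_j+o(1),
\]
uniformly in $t\le T$. Gronwall's inequality then gives $\chi_T\to\exp(-D\int_0^1|\lambda|^2d\tau)$.

In view of (\ref{decomp}), this proves (a) for two particles. For exchangeable variables, asymptotic independence of two implies that of any fixed number \cite{sznitman}, so (a) holds in general.

For (b), truncate the variables $[y_n(T)-y_n(0)]^2/(2T)$ at a level $B$. By (a) and exchangeability, the variance of their particle average tends to zero. Its mean tends to the corresponding truncated Gaussian mean. By (\ref{moments}), the truncation error is at most $C/B$ in $L^1$. Letting $B\to\infty$ proves (b).

Finally, if (c) failed along a sequence of times $t_N\le N^p$, some subsequence would be either constant or divergent. The first case contradicts (\ref{finite}). The second contradicts (b), since $D(t)\to D$. This completes the proof of Theorem~1.

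\section{Conclusions}
\label{sec:6}

We have shown that the self-consistent phase of a large ensemble of standard maps acts on transport as an independent random phase, for times up to any power of the number of maps. In the limit of large $N$: a) the rescaled momenta are independent Brownian motions, and a single run determines their diffusivity; b) this diffusivity is never below $\eps^2/4$, and is of order $\eps^2$ at small $K$; c) at nondegenerate accelerator modes it is of order $\eps^{-2}$, the largest order possible; d) the saturation time is at most of order $\eps^{-2}$ for every $K$, and exactly of this order at those modes.

The last statement excludes $\exp(c/\sqrt\eps)$ as an asymptotic law when $N\to\infty$ is taken before $\eps\to0$. It does not conflict with the data of Ref.~\cite{source}, which cover a finite range of couplings at finite $N$. Some of our constants come from compactness, so we do not know how large $N$ must be in practice.

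The proof of Theorem~1 uses the invariant ensemble and leaves out the single value $K=\eps$. It does not address the limit $t\to\infty$ at fixed $N$, where small regular regions may matter. Maps coupled through the amplitude of the field, for which Ref.~\cite{source} observed coherent oscillations, remain an open problem.

\end{document}
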